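\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}

\newcommand{\JOIN}{\textnormal{\textsc{Join}}}
\newcommand{\MARK}{\textnormal{\textsc{Mark}}}
\newcommand{\RELEASE}{\textnormal{\textsc{Release}}}

\title{Simpler Proofs for Fully Dynamic Maximal Independent Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Du and Zhang (2018) showed how to maintain a maximal independent set of a dynamic graph with $m$ edges in $O(m^{2/3}\sqrt{\log m})$ amortized update time deterministically, and in expected $O(\sqrt m\log^{1.5}m)$ amortized time against an oblivious adversary. We give short proofs of both theorems, without the logarithmic factors. Our deterministic algorithm sets aside the endpoints of recent updates, so that the rest of the graph only loses vertices. Unlike the $O(m^{2/3})$ algorithm of Gupta and Khan, it needs no degree classes and no potential function. The randomized bound follows from the same subroutines and one sum over disjoint events.
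\end{abstract}

\section{Introduction}

When the links of a network appear and disappear, we would like to repair a solution faster than we could recompute it. The maximal independent set (MIS) is a basic test case. A greedy scan finds one in linear time, yet one new edge can force a vertex out of the set and leave many of its neighbors undominated.

Censor-Hillel, Haramaty and Karnin~\cite{CHK} raised the question of maintaining an MIS quickly in the sequential setting. Assadi, Onak, Schieber and Solomon~\cite{AOSS18} observed that counting the MIS neighbors of each vertex gives $O(\Delta)$ amortized time for maximum degree $\Delta$, and they obtained the first sublinear bound, $O(m^{3/4})$. Du and Zhang~\cite{DZ} reached $O(m^{2/3}\sqrt{\log m})$ by periodically building an MIS that dominates every high-degree vertex many times. Independently, Gupta and Khan~\cite{GK} reached $O(m^{2/3})$, and theirs is the simplest proof we know of in the literature. They run the $O(\Delta)$ algorithm on the vertices of degree below $m^{2/3}$, and after each update they extend the result greedily to the other $O(m^{1/3})$ vertices. Gupta, Khan and Surendra~\cite{GKS} recently obtained the same bound without periodic rebuilding.

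We keep the counters of~\cite{AOSS18}, the phases of~\cite{DZ} and the greedy extension of~\cite{GK}, but we ignore degrees. The vertices that we handle greedily are simply \emph{the endpoints of the updates in the current phase}. The rest of the graph then only loses vertices, so each vertex enters and leaves its MIS at most once. A phase of $K$ updates costs $O(m+K^3)$, and we take $K\approx m^{1/3}$. The linear total cost of the counter algorithm under vertex updates was noted in~\cite{GK}. Separating a deletion-only part from a small, recently changed part is a familiar device, used for instance by Chan, P\u{a}tra\c{s}cu and Roditty~\cite{CPR} for subgraph connectivity. Also related is the fault-tolerant algorithm of~\cite{GKS}, which handles a set of edge deletions in time quadratic in the number of their endpoints.

For the randomized setting, Du and Zhang~\cite{DZ} recompute a greedy MIS in random order every $\sqrt m$ updates and prove an expected bound of $O(\sqrt m\log^{1.5}m)$. We use essentially their algorithm and replace its analysis by a few lines that give $O(\sqrt m)$. The events we use come from the analysis of a distributed MIS algorithm by M\'etivier, Robson, Saheb-Djahromi and Zemmari~\cite{MRSZ}. Faster algorithms against an oblivious adversary are known, with $\widetilde O(\min\{m^{1/3},\sqrt n\})$~\cite{AOSS19} and polylogarithmic~\cite{BDHSS,CZ,BBDFL} update time, but their proofs are considerably longer.

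Section~\ref{sec:det} proves the deterministic bound and Section~\ref{sec:rand} the randomized one. Neither uses any of the results cited above. Section~\ref{sec:disc} compares the proofs with the earlier ones and discusses the known barriers.

\section{$O(m^{2/3})$ deterministic algorithm}\label{sec:det}

Let $G$ be a simple graph on a fixed set $V$ of $n$ vertices, and let $N(v)$ be the set of neighbors of $v$. An independent set is an MIS if it \emph{dominates} every vertex, meaning that it contains the vertex or one of its neighbors. An \emph{update} inserts or deletes one edge.

We write $m$ for the current number of edges, read as $1$ if there are none. Amortized time $O(f(m))$ means that, after $O(n)$ initialization, the first $t$ updates take $O(\sum_{i\le t}f(m_i))$ time, where $m_i$ is the value of $m$ just before update $i$. Our bounds therefore also hold if $m$ denotes the maximum number of edges or the total number of updates. Adjacency lists are stored as balanced search trees. Editing them takes logarithmic time per update, which is below both of our bounds and will be ignored.

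\begin{theorem}\label{thm:det}
There is a deterministic algorithm that explicitly maintains an MIS of an initially empty graph, under arbitrary edge insertions and deletions, in $O(m^{2/3})$ amortized update time.
\end{theorem}

The theorem reduces to a statement about one phase. The \emph{counters} of a set $I\subseteq V$ are the numbers $c(v)=|N(v)\cap I|$ for $v\in V$.

\begin{lemma}\label{lem:phase}
Given a graph with $m$ edges, an MIS and its counters, we can maintain an MIS over the next $K=\lceil m^{1/3}\rceil$ updates, and finish with an MIS and its counters, in $O(m)$ total time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Begin with the MIS $V$ and zero counters, and apply Lemma~\ref{lem:phase} repeatedly. Consider a phase that starts with $m$ edges. Each of its updates has $m_i\ge m-(K-1)\ge m/2$, so if the phase is completed, it costs $O(m/K)=O(m_i^{2/3})$ per update. If it is still unfinished after update $t$, it has cost $O(m)=O(t)$, because the graph started empty.
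\end{proof}

To prove the lemma, we keep a set $T$ of \emph{marked} vertices, a set $I$, and the counters of $I$ at all vertices, marked or not. They are changed only by the subroutines of Algorithm~\ref{alg}.

\begin{defn}
The state is \emph{valid} if $I$ is an MIS of $G-T$ and the stored counters are correct.
\end{defn}

\begin{algorithm}[ht]
\caption{The three subroutines}\label{alg}
\begin{algorithmic}
\Procedure{Join}{$v$}
  \If{$v\notin I\cup T$ and $c(v)=0$}
    \State add $v$ to $I$ and increment $c(x)$ for all $x\in N(v)$
  \EndIf
\EndProcedure
\Procedure{Mark}{$v$}
  \State add $v$ to $T$
  \If{$v\in I$}
    \State remove $v$ from $I$ and decrement $c(x)$ for all $x\in N(v)$
    \State call $\JOIN(x)$ for all $x\in N(v)$
  \EndIf
\EndProcedure
\Procedure{Release}{}
  \State empty $T$, then call $\JOIN$ on each of its former members
\EndProcedure
\end{algorithmic}
\end{algorithm}

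\begin{lemma}\label{lem:valid}
A valid state stays valid under $\MARK$, under $\RELEASE$, and under an update whose two endpoints are marked.
\end{lemma}

\begin{proof}
The subroutines keep the counters correct, and they keep $I$ independent and disjoint from $T$. The unmarked vertices that may be undominated are the neighbors of $v$ in $\MARK(v)$, and the former members of $T$ in $\RELEASE$. We call $\JOIN$ on each of them, after which it is dominated. Finally, an edge between marked vertices lies outside $G-T$ and has no endpoint in $I$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
Start with $T=\emptyset$ and with $I$ the given MIS. To process an update of the edge $uv$:
\begin{enumerate}
\item Call $\MARK(u)$ and $\MARK(v)$, then insert or delete $uv$.
\item Greedily compute from scratch an MIS $J$ of the graph induced by $\{x\in T: c(x)=0\}$. The current solution is $I\cup J$.
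\end{enumerate}
After the $K$th update, discard $J$ and call $\RELEASE$.

By Lemma~\ref{lem:valid} the state stays valid, so the phase ends with an MIS of $G$ and its counters. The set $I\cup J$ is independent, since no vertex of $J$ has a neighbor in $I$. It is maximal, since $I$ dominates the unmarked vertices and the marked ones with $c(x)>0$, while $J$ dominates the rest.

We have $|T|\le 2K$, and we keep $G[T]$ in a $2K\times 2K$ adjacency matrix. When a vertex is first marked, one scan of its neighbors fills its row and column, and each update changes one symmetric pair of entries. Step~2 thus takes $O(K^2)$ time.

All other work consists of $O(1)$ steps per update and scans of adjacency lists, at $O(1)$ time per entry. A vertex leaves $I$ only by being marked, and then it cannot return before the final $\RELEASE$. So \emph{each adjacency list is scanned $O(1)$ times in the whole phase}. At most $m+K$ distinct edges appear in the phase, so the total time is $O(m+K^3)=O(m)$.
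\end{proof}

\section{$O(\sqrt m)$ randomized algorithm}\label{sec:rand}

The deterministic algorithm keeps a vertex marked so that it never pays twice for removing that vertex from $I$. Against an \emph{oblivious} adversary, who fixes the updates in advance, we can release it at once. The reason is that in a random greedy MIS, a vertex of high degree probably has an MIS neighbor that no update in the phase will touch.

\subsection{The random greedy MIS of a static graph}

The \emph{random greedy MIS} is obtained by scanning the vertices in a uniformly random order and taking each vertex that has no neighbor already taken.

\begin{lemma}\label{lem:static}
Let $I$ be the random greedy MIS of a graph with at most $m$ edges. For every fixed vertex set $S$ and every vertex $w$ of degree $d\ge1$,
\[
\Pr[\,w\text{ has no neighbor in }I\setminus S\,]\le \frac{|S|}{d}+\frac{2m}{d^2}.
\]
\end{lemma}

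\begin{proof}
For $x\in N(w)$, let $A_x$ be the event that $x$ is the first vertex of $N(w)\cup N(x)$ in the order. If $A_x$ occurs, then $x$ precedes all of its neighbors, so $x\in I$. The events $A_x$ are disjoint, because $N(w)$ has only one first vertex. Hence $w$ has a neighbor in $I\setminus S$ with probability at least
\[
\sum_{x\in N(w)\setminus S}\frac{1}{d+\deg(x)}
\;\ge\;\sum_{x\in N(w)\setminus S}\Bigl(\frac1d-\frac{\deg(x)}{d^2}\Bigr)
\;\ge\;1-\frac{|S|}{d}-\frac{2m}{d^2}.\qedhere
\]
\end{proof}

\subsection{Maintaining the MIS under updates}

A phase that starts with $m$ edges now lasts $K=\lceil\sqrt m\,\rceil$ updates. It begins by replacing $I$ with a fresh random greedy MIS and computing its counters. This takes $O(m)$ time if we keep a list of the non-isolated vertices, since the isolated ones can stay in $I$. To process an update of the edge $uv$:
\begin{quote}
Call $\MARK(u)$ and $\MARK(v)$, insert or delete $uv$, and call $\RELEASE$.
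\end{quote}
By Lemma~\ref{lem:valid}, $I$ is an MIS of $G$ after every update, whatever the random choices are.

\begin{theorem}\label{thm:rand}
Against an oblivious adversary, a phase takes $O(m)$ expected time.
\end{theorem}

\begin{proof}
Apart from the rebuild and $O(1)$ steps per update, time is spent only on scanning the neighbors of a vertex that joins or leaves $I$. The first joins of all vertices in the phase cost $O(m+K)$ together. Charge every later join to the preceding removal of the same vertex. A removal of a vertex $w$, whose degree was $d$ at the start of the phase, then costs $O(d+K)$. An update can remove only its two endpoints, once each. So it suffices to show that $pd=O(K)$ for every $w$, where $p$ is the probability that $w$ lies in $I$ at some moment of the phase after the rebuild.

This is clear if $d\le K$, so let $d>K$. Let $S$ be the set of endpoints of the updates in the phase. Then $|S|\le 2K$, and neither $S$ nor the starting graph depends on the random order. A vertex of $I\setminus S$ is never marked and never loses an edge, so it keeps all of its neighbors out of $I$ until the phase ends. Lemma~\ref{lem:static} therefore gives
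\[
pd\le |S|+\frac{2m}{d}\le 4K.
\]
The expected total time is $O(m+K^2)=O(m)$.
\end{proof}

Since $K-1\le m/2$ still holds, summing over the phases as in the proof of Theorem~\ref{thm:det} gives the second result.

\begin{cor}\label{cor:rand}
There is a randomized algorithm that explicitly maintains an MIS of an initially empty graph, under edge insertions and deletions chosen by an oblivious adversary, in $O(\sqrt m)$ expected amortized update time.
\end{cor}

\section{Discussion}\label{sec:disc}

\subsection{Which steps have disappeared?}

The deterministic proof in~\cite{DZ} needs a set-cover-style construction of a special MIS, a linear-time implementation of that construction, and a potential function. The proof in~\cite{GK} avoids the construction, but its low-degree layer is still fully dynamic. A vertex there can enter and leave the MIS many times, so the layer needs the $O(\Delta)$ algorithm with its charging argument and its separate rules for insertions and deletions. The degree classes must also be kept up to date as the degrees and $m$ change. Lemma~\ref{lem:phase} needs none of this. It treats insertions and deletions alike, and it only counts how often each list is scanned.

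On the randomized side, Lemma~\ref{lem:static} replaces the dyadic degree classes, tail estimates and union bounds of~\cite{DZ}. It also avoids the degree-reduction lemma and the maintenance of residual graphs used in~\cite{AOSS19}.

\subsection{How much room is left?}

The algorithm of Corollary~\ref{cor:rand} stores the exact counters of its MIS. Du and Zhang~\cite{DZ} showed that doing so costs $\Omega(\sqrt m)$ amortized time even against an oblivious adversary, so the corollary is tight for algorithms of this kind. The bound of Theorem~\ref{thm:det} matches the best known deterministic bound in terms of $m$~\cite{GK} and does not improve it. Against adaptive adversaries, Chen, Fan and Zhang~\cite{CFZ} have reached $\widetilde O(m^{5/8})$ with randomization, and Bernstein et al.~\cite{BBFKS} give a conditional lower bound of $m^{1/2-o(1)}$ for combinatorial algorithms. In our deterministic algorithm the bottleneck is Step~2. Performing it in $O(K)$ amortized time would allow $K\approx\sqrt m$ and give $O(\sqrt m)$ update time, but we do not know how to do so.

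\end{document}
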